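\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\len}[1]{\lVert #1\rVert}
\newcommand{\dist}{\delta}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Build}{\textnormal{\textsc{Build}}}

\title{Steiner Point Removal in Planar Graphs:\\ Distortion 92 Suffices and Distortion 8 Does Not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chang, Conroy, Le, Milenkovi\'c, Solomon, and Than proved that the \emph{Steiner point removal (SPR)} problem in planar graphs can be solved with a large, unspecified constant distortion, and asked for a practical constant. We show that for every edge-weighted planar graph and every set $K$ of terminals, some minor with vertex set $K$ preserves all terminal distances within a factor of $92$. The proof is direct and uses neither shortcut nor scattering partitions. We also show that some planar graph requires distortion greater than $8.2$. Planar graphs are therefore strictly harder than trees, for which the optimal distortion is $8$.
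\end{abstract}

\section{Introduction}

An instance of the \emph{Steiner Point Removal} (\emph{SPR}) problem is an undirected edge-weighted graph $G=(V,E,w)$ with a set $K\subseteq V$ of \emph{terminals}. A solution is an edge-weighted minor $M$ of $G$ on the vertex set $K$, with each terminal lying in its own branch set. The solution has \emph{distortion} at most $\alpha$ if the shortest-path distances satisfy $\dist_G(t,t')\le \dist_M(t,t')\le\alpha\cdot\dist_G(t,t')$ for all $t,t'\in K$.

For trees the optimal distortion is $8$: the upper bound is due to Gupta~\cite{Gup01} and the lower bound to Chan, Xia, Konjevod, and Richa~\cite{CXKR06}. Constant distortion was later obtained for outerplanar graphs~\cite{BG08} and series-parallel graphs~\cite{HL22}. Chang, Conroy, Le, Milenkovi\'c, Solomon, and Than obtained it for all planar graphs~\cite{CCL23}, and then proved the bound $2^{O(r\log r)}$ for $K_r$-minor-free graphs~\cite{CCL24}. General graphs admit distortion $O(\log|K|)$~\cite{Fil18} and can require $\Omega(\sqrt{\log |K|})$, as Chandrasekaran et al.~\cite{CCCZ26} showed by sharpening a bound of Chen and Tan~\cite{CT24}.

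The proofs in~\cite{CCL23,CCL24} feed a shortcut partition into an adaptation of a reduction of Filtser~\cite{Fil20}. The resulting distortion is $O(\tau^{13})$, where $\tau$ is the hop constant of the partition, and it is not made explicit. Bringing it down to a practical value is posed as an open problem in~\cite{CCL23}. In the other direction, we know of no lower bound for planar graphs beyond the one for trees.

\begin{question}\label{q:main}
What is the smallest distortion that can be achieved for all planar graphs? In particular, is it $8$?
\end{question}

We give a two-digit upper bound, and we answer the second part of Question~\ref{q:main} in the negative.

\begin{theorem}\label{thm:upper}
For every edge-weighted planar graph $G$ and every set $K$ of terminals, the SPR problem has a solution with distortion at most $92$.
\end{theorem}

\begin{theorem}\label{thm:lower}
There is a planar instance of the SPR problem on which every solution has distortion greater than $8.2$.
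\end{theorem}

The proof of Theorem~\ref{thm:upper} treats all distance scales in a single recursion. It draws on three earlier ideas. The first is the cop decomposition~\cite{And86,AGGNT19}, in its planar form where each remaining component sees only two earlier parts~\cite{AF84,HOQRS17}. The second is the buffered cop decomposition of~\cite{CCL24}, which thickens existing parts whenever another part is cut off. The third is the relaxed Voronoi rule of Filtser, Krauthgamer, and Trabelsi~\cite{FKT19}, under which a terminal may take any vertex for which it is approximately the nearest terminal. We do not determine the optimal constant, which remains open between $8.2$ and $92$, and we make no claim about running time.

\section{Steiner Point Removal with distortion 92}

We may assume that $G$ is connected. We may also assume that all weights are positive: zero weights can be replaced by $\varepsilon\to0$, as $G$ has only finitely many minors. We write $\len{P}$ for the length of a walk $P$, and $P[u,v]$ for its part between $u$ and $v$. The \emph{height} of a vertex is $h(v):=\dist_G(v,K)$. Note that $|h(u)-h(v)|\le\dist_G(u,v)$.

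An \emph{assignment} is a map $f\colon V\to K$ that fixes every terminal and whose \emph{cells} $f^{-1}(t)$ are connected. It defines a minor $M$ in which $t$ and $t'$ are joined by an edge of weight $\dist_G(t,t')$ whenever their cells are adjacent. Clearly $\dist_M\ge\dist_G$ on $K$. The following lemma is proved in \S\ref{sec:alg} and \S\ref{sec:analysis}.

\begin{lemma}\label{lem:main}
If $G$ is planar and every edge has length at most $\eta$, then some assignment satisfies $\dist_M(t,t')\le 92\,\dist_G(t,t')+2^{O(|K|)}\eta$ for all $t,t'\in K$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Subdivide the edges of $G$ into pieces of length at most $\eta$ and apply Lemma~\ref{lem:main}. Each subdivision vertex shares its cell with an end of its original edge. Hence restricting the assignment to $V$ gives an assignment of $G$ with the same minor $M$. There are finitely many assignments of $G$, so one of them occurs for arbitrarily small $\eta$. That assignment has distortion at most $92$.
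\end{proof}

We first develop the tools for one step of the recursion.

\begin{definition}[Regions and links]
A \emph{descent} from $v$ is a path of length $h(v)$ from $v$ to a terminal. A \emph{region} is a nonempty connected set $\Omega\subseteq V$ in which every vertex has a descent inside $G[\Omega]$. The following notions refer to walks in $G[\Omega]$.
\begin{itemize}
\item A walk is \emph{tame} if it starts at a terminal and reaches each of its vertices $v$ after length at most $\frac53h(v)$.
\item A \emph{link} is a walk between terminals on which every vertex $v$ is within $\frac53h(v)$ of one of the two ends, measured along the walk.
\end{itemize}
For terminals $s,s'\in\Omega$, let $D_\Omega(s,s')$ be the least total length of a chain of links from $s$ to $s'$.
\end{definition}

The height drops at unit rate along a descent, so a reversed descent is tame. Two tame walks whose last vertices are equal or adjacent combine into a link. The next lemma converts an arbitrary walk into a chain of links. In particular, it shows that $D_\Omega$ is finite.

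\begin{lemma}\label{lem:cover}
Let $\Omega$ be a region, and let $W$ be a walk from $u$ to $v$. Let $s$ be the end of a descent from $u$, and suppose that a tame walk of length $\rho$ leads from $s'$ to $v$. If all three lie in $G[\Omega]$, then
\[
D_\Omega(s,s')\le \rho+4\len{W}+4h(u)-3h(v).
\]
\end{lemma}

\begin{proof}
We move along $W$, keeping a terminal $q$ and a tame walk of length $r$ from $q$ to the current vertex $z$. Initially $q=s$ and $r=h(u)$. Consider the potential $\pi:=D_\Omega(s,q)+4r-3h(z)$, whose initial value is $h(u)$.

Let the next edge be $zz'$, of length $\ell$. If $r+\ell\le\frac53h(z')$, we extend the tame walk. Otherwise we replace it by a reversed descent from $z'$, which starts at some terminal $q'$. In this case $q$ and $q'$ are joined by a link of length $r+\ell+h(z')$, so the new potential is at most
\[
D_\Omega(s,q)+r+\ell+2h(z')\le D_\Omega(s,q)+4(r+\ell)-3h(z').
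\]
In both cases $\pi$ grows by at most $4\ell+3(h(z)-h(z'))$. At the end, $\pi\le4\len W+4h(u)-3h(v)$. Since $r\ge h(v)$, we also have $D_\Omega(s,s')\le D_\Omega(s,q)+r+\rho\le\pi+\rho$.
\end{proof}

\begin{lemma}\label{lem:core}
Let $\Omega$ be a region and let $x,y\in\Omega$. There is a connected set $C$ with $\{x,y\}\subseteq C\subseteq\Omega$, called a \emph{core}, and a partition of $C$ into connected cells with one terminal each, such that:
\begin{enumerate}
\item[(a)] Every $v\in C$ is reached from the terminal of its cell by a tame walk in $G[\Omega]$. We denote the length of this walk by $\rho(v)$.
\item[(b)] For every assignment extending these cells, $\dist_M(s,s')\le D_\Omega(s,s')$ for all $s,s'\in K\cap C$.
\item[(c)] Every component of $G[\Omega\setminus C]$ is a region.
\end{enumerate}
\end{lemma}

\begin{proof}
Take descents from $x$ and $y$ in $G[\Omega]$, and let $s_1,\dots,s_m$ be the terminals of a shortest chain of links between their ends. Let $\rho_i(v)$ be the least length of a tame walk from $s_i$ to $v$, or $\infty$ if there is none. Put $\rho(v):=\min_i\rho_i(v)$ and $C:=\{v:\rho(v)<\infty\}$. Place $v\in C$ in the cell of the terminal $s_i$ for which $(\rho_i(v),i)$ is lexicographically least. Then $x,y\in C$ and (a) holds. A tame walk that ends at a terminal has length $0$, so each cell contains exactly one terminal.

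Suppose $v\ne s_i$ is in the cell of $s_i$. Let $u$ precede $v$ on a shortest tame walk from $s_i$, and let $u$ be in the cell of $s_j$. Then $(\rho_j(u),j)\le(\rho_i(u),i)$. Appending the edge $uv$ to the walk from $s_j$ keeps it tame and gives $(\rho_j(v),j)\le(\rho_i(v),i)$. Hence $j=i$, and cells are connected by induction on $\rho$.

Let $W$ be the link of the chain from $s_i$ to $s_{i+1}$, and let $v$ lie on $W$. The shorter of the two parts into which $v$ splits $W$ is tame when read towards $v$. So $v\in C$, and $\rho(v)$ is at most the length of either part. Suppose $v$ is in the cell of $s_j$ with $j>i+1$. Replace $W[v,s_{i+1}]$ by the reversed tame walk from $s_j$ to $v$. No vertex of $W[s_i,v]$ gets farther from either end, so we obtain a link from $s_i$ to $s_j$ of length at most $\len W$. This contradicts the minimality of the chain. The case $j<i$ is symmetric.

Thus $W$ stays in the cells of $s_i$ and $s_{i+1}$. These cells are therefore adjacent, so $C$ is connected and $\dist_M(s_i,s_{i+1})\le\len W$. Subchains of a shortest chain are shortest, which gives (b).

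Finally, suppose a descent in $G[\Omega]$ steps from $u'$ to $u\in C$. Then $\rho(u)+w(uu')\le\frac53(h(u)+w(uu'))=\frac53h(u')$, so $u'\in C$. Hence such a descent never enters $C$ from outside, which gives (c).
\end{proof}

Planarity is used only through the following standard fact (compare~\cite{HOQRS17}). A \emph{neighbor} of a set is a vertex outside the set that is adjacent to it.

\begin{lemma}\label{lem:planar}
Let $G$ be planar and let $\Omega\subseteq V$ be such that $G-\Omega$ is connected. Let $A,B\subseteq V\setminus\Omega$ be disjoint connected sets, each adjacent to $\Omega$, that together contain all neighbors of $\Omega$. Then there are $x,y\in\Omega$, both adjacent to $A$, with the following property: if $C\subseteq\Omega$ is connected and contains $x$ and $y$, then no component of $G[\Omega\setminus C]$ is adjacent to both $A$ and $B$.
\end{lemma}

\begin{proof}
Extend $A$ and $B$ to a partition of $V\setminus\Omega$ into two connected sets, which are necessarily adjacent. Contract them to vertices $a$ and $b$, and draw the resulting simple graph in the plane. List the edges at $a$ in cyclic order as $ab,ax_1,\dots,ax_k$, and take $x:=x_1$ and $y:=x_k$. If $k=1$, no component of $G[\Omega\setminus C]$ is adjacent to $A$. Otherwise $a$ forms a cycle with a path from $x$ to $y$ in $C$. The vertex $b$ lies on one side of this cycle, and the edges $ax_2,\dots,ax_{k-1}$ lie on the other. Each component of $G[\Omega\setminus C]$ avoids the cycle, so it lies on one side only.
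\end{proof}

In what follows we prove Lemma~\ref{lem:main}.

\subsection{Algorithm}\label{sec:alg}

The algorithm groups the cells into connected sets called \emph{supernodes}. A supernode $X$ starts as the core of a region, its \emph{domain} $\dom(X)$, and may later grow inside that domain. The procedure $\Build(\Omega,A,B)$ receives a set $\Omega$ of unassigned vertices, an \emph{older} supernode $A$, and a \emph{younger} supernode $B$. It maintains the following invariant:
\begin{quote}
$\Omega$ is a region contained in $\dom(A)\cap\dom(B)$, the graph $G-\Omega$ is connected or empty, and every neighbor of $\Omega$ is in $A\cup B$.
\end{quote}
In the first call $\Omega=V$, and $A$ and $B$ are empty supernodes with domain $V$. A call has three steps.

\paragraph{Step 1: the core.}
If $\Omega$ is adjacent to both $A$ and $B$, choose $x$ and $y$ by Lemma~\ref{lem:planar}. Otherwise let $x=y$ be any vertex of $\Omega$, chosen adjacent to $V\setminus\Omega$ if $\Omega\ne V$. Create the core $C$ and its cells by Lemma~\ref{lem:core}, and start a new supernode $S:=C$ with $\dom(S):=\Omega$.

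The components of $G[\Omega\setminus C]$ are called \emph{sides}. A side is a \emph{$B$-side} if it is adjacent to $B$, and an \emph{$A$-side} otherwise. No $B$-side is adjacent to $A$.

\paragraph{Step 2: the shields.}
The \emph{sources} of a side $\Sigma$ are its neighbors in $C\cup B$. The \emph{depth} $d(v)$ of $v\in\Sigma$ is the least length of a path from $v$ to a source whose other vertices all lie in $\Sigma$. The \emph{shield} of $\Sigma$ is
\[
\{v\in\Sigma: d(v)\le h(v)\}.
\]
It contains no terminal. We process its vertices by increasing depth. The vertex $v'$ that follows $v$ on a path realizing $d(v)$ is a source or an earlier shield vertex, because $d(v)-w(vv')\le h(v')$. We add $v$ to the cell and the supernode of $v'$. Thus $v$ inherits its cell from a source, along a path of length $d(v)$.

\paragraph{Step 3: recursion.}
The components left after deleting the shields from the sides are the \emph{children} of $\Omega$. For a child $\Omega'$ in an $A$-side we call $\Build(\Omega',A,S)$. For a child $\Omega'$ in a $B$-side we call $\Build(\Omega',B,S)$.

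\medskip
We check the invariant for a child $\Omega'$ in a side $\Sigma$. By Lemma~\ref{lem:core}(c), each $v\in\Omega'$ has a descent inside $\Sigma$. If this descent met the shield at $u$, we would have $d(v)\le d(u)+h(v)-h(u)\le h(v)$, which is false. So $\Omega'$ is a region. The set $(V\setminus\Omega)\cup C$ is connected by the choice of $x$. Every shield vertex is connected to this set through its shield, and every child is adjacent to $C$ or to a shield. So $G-\Omega'$ is connected. The remaining conditions are immediate.

Each call uses up at least one terminal. Hence there are at most $|K|$ calls, and together they produce an assignment $f$.

\begin{remark}
As in~\cite{CCL24}, supernodes are thickened when an earlier supernode is cut off. There are two differences. The core follows a shortest chain of links rather than a shortest path, so its cells contain terminals from the start. Also, the thickness of a shield is the local height rather than a fixed scale. For these reasons no separate reduction across scales is needed.
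\end{remark}

\subsection{Distortion Analysis}\label{sec:analysis}

Every vertex $v$ gets an \emph{anchor} $\bar v$, which is a core vertex of the same cell, and an \emph{anchor walk} from $v$ to $\bar v$ of length $\ell(v)$. A core vertex is its own anchor, with $\ell(v)=0$. If a shield vertex $v$ inherits its cell from the source $u$, then $\bar v:=\bar u$, and the anchor walk goes to $u$ and continues along the anchor walk of $u$. Thus $\ell(v)=d(v)+\ell(u)$. An anchor walk stays in the domain of its supernode. The \emph{toll} of $v$ is
\[
R(v):=2\rho(\bar v)+5\ell(v)+4h(v)-3h(\bar v),
\]
and the toll of an edge $uv$ is $R(u)+R(v)$.

A \emph{visit} is a path whose ends belong to the same supernode $X$ and whose vertices all lie in $\dom(X)$. A single vertex is a visit. For a path $P$, let $\Phi(P)$ be the least total toll of a set of edges whose deletion splits $P$ into visits. Two consecutive visits with a common end merge into one, so $\Phi$ is subadditive under concatenation.

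\begin{claim}\label{clm:route}
If $P$ is a path between terminals $t$ and $t'$, then $\dist_M(t,t')\le4\len P+\Phi(P)$.
\end{claim}

\begin{proof}
Let $r(v):=\rho(\bar v)+\ell(v)\ge\dist_G(v,f(v))$. Every edge $uv$ satisfies
\[
\dist_M(f(u),f(v))\le r(u)+w(uv)+r(v).
\]
Now let $Q$ be a visit with ends $u$ and $v$ in a supernode with domain $\Omega$, where $h(u)\le h(v)$. Let $s$ be the end of a descent from $u$ in $G[\Omega]$. Apply Lemma~\ref{lem:cover} to the anchor walk of $u$, and then to $Q$ followed by the anchor walk of $v$. This gives
\[
D_\Omega(s,f(u))\le R(u)-r(u),\qquad D_\Omega(s,f(v))\le R(v)-r(v)+4\len Q.
\]
By Lemma~\ref{lem:core}(b), $\dist_M(f(u),f(v))$ is at most the sum of these two bounds. Now sum over the visits and deleted edges of an optimal splitting of $P$. The terms $r(\cdot)$ cancel, and $R=r=0$ at $t$ and $t'$.
\end{proof}

For a call $\Build(\Omega,A,B)$ we use the following notation. The sets $S^\circ$ and $B^\circ$ consist of the vertices given to $S$ and to $B$ in Steps 1 and 2 of this call, so $C\subseteq S^\circ$. The sets $\partial_A$ and $\partial_B$ consist of the neighbors of $\Omega$ in $A$ and in $B$. We put $B^+:=B^\circ\cup\partial_B$, and within this call we set $d:=0$ on $C\cup\partial_B$. Thus $d\le h$ on $S^\circ\cup B^+$.

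\begin{claim}\label{clm:toll}
In every call,
\[
R\le\tfrac{13}3h+\tfrac{16}3d\le\tfrac{29}3h\ \text{ on }S^\circ,\qquad
R\le\tfrac{29}3h+\tfrac{32}3d\le\tfrac{61}3h\ \text{ on }B^+,\qquad
R\le\tfrac{61}3h\ \text{ on }\partial_A.
\]
\end{claim}

\begin{proof}
We use induction from the first call downwards. The set $\partial_B$ lies in the set $S^\circ$ of the parent call, and $\partial_A$ lies in the set $\partial_A\cup B^+$ of the parent call. This gives the bounds on $\partial_A$ and $\partial_B$. On $C$ we have $R=2\rho+h\le\frac{13}3h$.

Let a shield vertex $v$ inherit its cell from the source $u$. Then $R(u)\le\lambda h(u)$, where $\lambda=\frac{13}3$ if $u\in C$ and $\lambda=\frac{29}3$ if $u\in\partial_B$. Since $\lambda\ge4$ and $h(u)\le h(v)+d(v)$,
\[
R(v)=R(u)+5d(v)+4h(v)-4h(u)\le\lambda h(v)+(\lambda+1)d(v).\qedhere
\]
\end{proof}

From now on, $\lesssim$ denotes an inequality up to an additive error that is a multiple of $\eta$. The error is $O(\eta)$ in the next claim, and we bound its accumulation at the end. A vertex of $S^\circ\cup B^+$ is \emph{exposed} if it is a terminal or is adjacent to a child.

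\begin{claim}\label{clm:shield}
The following hold in every call.
\begin{enumerate}
\item[(a)] Let $u\in S^\circ$. An edge from $u$ to $B^+$ has toll $\lesssim14h(u)+16d(u)$. An edge from $u$ to $\partial_A$ has toll $\lesssim\frac{74}3h(u)+\frac{16}3d(u)$. Both tolls are $\lesssim30h(u)$.
\item[(b)] Let $Q$ be a path from $z\in S^\circ\cup B^+$ to $C\cup\partial_B$ with interior in $\Omega$. Then $d(z)\le\len Q$.
\item[(c)] If in addition $z$ is exposed, then $h(z)\lesssim\len Q$, every vertex of $Q$ has height $\lesssim2\len Q$, and every edge of $Q$ between $S^\circ$ and $B^+$ has toll $\lesssim30\len Q$.
\end{enumerate}
\end{claim}

\begin{proof}
Heights change by at most $\eta$ across an edge. So do depths across an edge between $S^\circ$ and $B^+$: if one end lies in a side, the other end lies in that side or is one of its sources. Hence (a) follows from Claim~\ref{clm:toll}. For (b), if $z$ lies in a side, then the first vertex of $Q$ outside that side is a source.

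For (c), a terminal has height $0$. If $z$ is adjacent to a vertex $z'$ of a child, then $d(z)+\eta\ge d(z')>h(z')\ge h(z)-\eta$. In both cases $h(z)\lesssim d(z)\le\len Q$, and the bound on the other heights follows. By (a) and (b), an edge of $Q$ from $u\in S^\circ$ to $B^+$ has toll
\[
\lesssim14\bigl(h(z)+\len{Q[z,u]}\bigr)+16\bigl(\len Q-\len{Q[z,u]}\bigr)\lesssim30\len Q.\qedhere
\]
\end{proof}

Part (c) says that crossing a shield takes length comparable to the height. We charge all tolls to such crossings. Define
\[
\Psi(Q):=\Phi(Q)-88\len Q\qquad\text{and}\qquad\mu:=\tfrac{74}3+14=\tfrac{116}3.
\]
Then $\Psi$ is subadditive, and $\Psi(Q)\le-88\len Q$ for a visit $Q$. The constants satisfy $\mu+2\cdot\frac{74}3=88$ and $30\le\mu\le44$.

\begin{claim}\label{clm:main}
Consider a call $\Build(\Omega,A,B)$ and a path $Q$ whose interior lies in $\Omega$.
\begin{enumerate}
\item[(i)] If $Q$ joins $a\in\partial_A$ to $b\in\partial_B$ and has nonempty interior, then $\Psi(Q)\lesssim\mu h(b)$.
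\item[(ii)] If $Q$ joins a terminal $t\in\Omega$ to $b\in\partial_B$, then $\Psi(Q)\lesssim-\mu h(b)$.
\item[(iii)] If $Q$ joins a terminal $t\in\Omega$ to $a\in\partial_A$, then $\Psi(Q)\lesssim0$.
\item[(iv)] If $Q$ joins two terminals of $\Omega$, then $\Psi(Q)\lesssim0$.
\end{enumerate}
\end{claim}

\begin{proof}
By induction we may assume the claim for all children. Every path in this proof has its interior in $\Omega$. We begin with four estimates.

\medskip\noindent\emph{Gaps.}
A \emph{gap} is a path $P$ between $u\in S^\circ$ and $v\in\partial_A\cup B^+$ whose interior avoids $S^\circ\cup B^\circ$. If $P$ is not a single edge, then its interior lies in one child and $u$ is exposed. For that child, $u$ is in the younger supernode and $v$ is in the older one. So Claim~\ref{clm:shield}(a), or (i) for the child, gives
\begin{equation}\label{eq:gap}
\Psi(P)\lesssim\mu h(u).
\end{equation}
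If a path meets $S^\circ$ and ends in $\partial_A$, then its part from the last vertex of $S^\circ$ onwards is a gap. Indeed, the interior of this part lies in a side adjacent to $A$, and such a side contains no vertex of $B^\circ$.

\medskip\noindent\emph{First contact.}
Let $P$ start at a terminal $t\in\Omega$. Its \emph{first contact} $z$ is its first vertex that is not in a child. Thus $z=t$ if $t\in C$, and $z$ is exposed unless $z\in\partial_A$. Statements (ii) and (iii) for the child containing $t$, if there is one, give
\begin{equation}\label{eq:first}
\Psi(P[t,z])\lesssim
\begin{cases}
-\mu h(z)&\text{if }z\in S^\circ,\\
0&\text{if }z\in\partial_A\cup B^+.
\end{cases}
\end{equation}

\medskip\noindent\emph{Arrival.}
Let $P$ go from a terminal $t\in\Omega$ to $v\in\partial_A\cup B^+$, with first contact $z$. Suppose that either $z=v$, or $z\in S^\circ$ and $P$ ends with a gap $P[u,v]$. Then
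\begin{equation}\label{eq:arrive}
\Psi(P)\lesssim0.
\end{equation}
The first case is~\eqref{eq:first}. In the second case $P[z,u]$ is a visit, so $\Psi(P)\lesssim-\mu h(z)-88\len{P[z,u]}+\mu h(u)\le0$. In particular,~\eqref{eq:arrive} holds whenever $v$ is the only vertex of $P$ in $B^+$.

\medskip\noindent\emph{From the core to $A$.}
If $P$ goes from $p\in C$ to $a\in\partial_A$, then
\begin{equation}\label{eq:exit}
\Psi(P)\lesssim\tfrac{74}3h(p).
\end{equation}
To see this, let $u$ be the last vertex of $P$ in $S^\circ$. Then $P[p,u]$ is a visit of some length $L\ge d(u)$, and $P[u,a]$ is a gap. If the gap is an edge, Claim~\ref{clm:shield}(a) gives $\Psi(P)\lesssim\frac{74}3(h(p)+L)+\frac{16}3L-88L\le\frac{74}3h(p)$. Otherwise $u$ is exposed, so $h(u)\lesssim L$, and~\eqref{eq:gap} gives $\Psi(P)\lesssim(\mu-88)L\le0$.

\medskip\noindent\emph{Proof of (i).}
No side is adjacent to both $A$ and $B$, so $Q$ contains a vertex $p\in C$. Let $v$ be the first vertex of $Q[p,b]$ in $B^+$, and let $u$ be the last vertex of $Q[p,v]$ in $S^\circ$. Then $Q[p,u]$ and $Q[v,b]$ are visits, $Q[u,v]$ is a gap, and~\eqref{eq:exit} applies to $Q[a,p]$.

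If the gap is an edge, put $L:=\len{Q[p,b]}$. Then $h(p),h(u)\le h(b)+L$ and $d(u)\le L$, so
\[
\Psi(Q)\lesssim\bigl(\tfrac{74}3+14\bigr)(h(b)+L)+16L-88L\le\mu h(b).
\]
Otherwise $u$ is exposed. Put $L:=\len{Q[p,u]}$. Claim~\ref{clm:shield}(c) gives $h(u)\lesssim L$ and $h(p)\lesssim2L$, so $\Psi(Q)\lesssim2\cdot\frac{74}3L-88L+\mu L=0$.

\medskip\noindent\emph{Proof of (ii).}
Let $v$ be the first vertex of $Q$ in $B^+$, so that $Q[v,b]$ is a visit. If $v$ is exposed, then $h(b)\lesssim2\len{Q[v,b]}$. By~\eqref{eq:arrive}, $\Psi(Q)\lesssim-88\len{Q[v,b]}\lesssim-\mu h(b)$.

If $v$ is not exposed, then its predecessor $u$ and the first contact $z$ both lie in $S^\circ$. So $Q[z,b]$ consists of two visits and the edge $uv$. Put $L:=\len{Q[z,b]}$. By~\eqref{eq:first} and Claim~\ref{clm:shield}(c),
\[
\Psi(Q)\lesssim-\mu h(z)+30L-88L\le-\mu(h(z)+L)\le-\mu h(b).
\]

\medskip\noindent\emph{Proof of (iii).}
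Let $z$ be the first contact. If $z=a$ or $z\in S^\circ$, then~\eqref{eq:arrive} applies. Otherwise $z\in B^\circ$, so $z$ lies in a $B$-side and $Q$ later meets the core. Let $p$ be its first vertex in $C$. Let $v$ be the last vertex of $Q[z,p]$ in $B^\circ$, and let $u$ be the first vertex of $Q[v,p]$ in $S^\circ$. Then $Q[z,v]$ and $Q[u,p]$ are visits, and $Q[v,u]$ is a gap.

If the gap is an edge, put $L:=\len{Q[z,p]}$. Since $z$ is exposed, the toll of this edge is $\lesssim30L\le\mu L$. Otherwise $u$ is exposed, and we put $L:=\len{Q[u,p]}$. Then the gap contributes $\lesssim\mu h(u)\lesssim\mu L$ to $\Psi$. In both cases $h(p)\lesssim2L$, and
\[
\Psi(Q[z,p])\lesssim(\mu-88)L=-2\cdot\tfrac{74}3L\lesssim-\tfrac{74}3h(p).
\]
Adding~\eqref{eq:first} for $Q[t,z]$ and~\eqref{eq:exit} for $Q[p,a]$ gives $\Psi(Q)\lesssim0$.

\medskip\noindent\emph{Proof of (iv).}
If $Q$ lies in a child, we use (iv) for that child. If $Q$ meets $B^\circ$, then the part between its first and last vertices in $B^\circ$ is a visit, and~\eqref{eq:arrive} applies to the two remaining parts. Otherwise $Q$ meets $S^\circ$. The part between its first and last vertices in $S^\circ$ is a visit, and~\eqref{eq:first} applies to the two remaining parts.
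\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Each bound in Claim~\ref{clm:main} uses $O(1)$ bounds for children and adds an error of $O(\eta)$. The recursion has depth at most $|K|$, so the error in the first call is $2^{O(|K|)}\eta$. Let $P$ be a shortest path between terminals $t$ and $t'$. Claim~\ref{clm:main}(iv) for the first call gives $\Phi(P)\le88\len P+2^{O(|K|)}\eta$, and Claim~\ref{clm:route} completes the proof.
\end{proof}

\section{A lower bound for planar graphs}

Every solution on a connected graph can be replaced by one that comes from an assignment, without increasing the distortion: extend the branch sets to a partition of $V$, keep all edges between cells, and give them the weights $\dist_G$. Fix $\alpha:=8.2$, and call an assignment \emph{valid} if its distortion is at most $\alpha$. To prove Theorem~\ref{thm:lower}, we suppose that every connected planar instance has a valid assignment and derive a contradiction.

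\begin{definition}[Hard gadgets]
A \emph{gadget of height $H$} is a connected planar instance $\Gamma$ with a non-terminal \emph{root} $r$ whose nearest terminal is at distance $H$. A \emph{setting} for $\Gamma$ is a connected planar instance $G$ containing $\Gamma$, together with a valid assignment $f$ of $G$, such that $\Gamma$ is attached to the rest of $G$ only at $r$, $f(r)\notin\Gamma$, and $\dist_G(r,f(r))\ge H$. The \emph{load} of the setting is $\Lambda:=\dist_G(r,f(r))+H$.

The gadget is \emph{$(\sigma,\gamma)$-hard} if in every setting some terminal $x\in\Gamma$ with $\dist_G(x,r)=H$ satisfies $\dist_M(x,f(r))\ge\max\{\sigma\Lambda,\gamma H\}$.
\end{definition}

In a setting, $f(r)$ separates the terminals of $\Gamma$ from all other terminals in $M$. Hardness is invariant under scaling. A single edge is $(1,2)$-hard. Since $\Lambda\ge2H$, a $(\sigma,\gamma)$-hard gadget is also $(\sigma,2\sigma)$-hard. Identifying the roots of two gadgets of equal height achieves the larger value of each parameter.

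Given a $(\sigma,\gamma)$-hard gadget, a \emph{bunch of height $h$} at a vertex $z$ consists of three copies of the gadget, scaled to height $h$, with their roots identified with $z$.

\begin{claim}\label{clm:bunch}
Let $f$ be a valid assignment of a planar instance with a bunch of height $h$ at $z$. Suppose $\dist_G(z,f(z))\ge h$, and put $\Lambda_z:=\dist_G(z,f(z))+h$. Then:
\begin{enumerate}
\item[(a)] Some copy that does not contain $f(z)$ has a terminal $x_z$ with $\dist_G(x_z,z)=h$ and $\dist_M(x_z,f(z))\ge\max\{\sigma\Lambda_z,\gamma h\}$.
\item[(b)] $\max\{\sigma\Lambda_z,\gamma h\}\le\alpha h$.
\end{enumerate}
\end{claim}

\begin{proof}
At least two copies do not contain $f(z)$, and each has a terminal as in (a). These two terminals are at distance $2h$ in $G$, and $f(z)$ separates them in $M$. This gives (b).
\end{proof}

Applying (b) to an instance that consists of a single bunch shows that $\sigma$ and $\gamma$ are bounded. Let $\sigma^*$ and $\gamma^*$ be their suprema over all hard gadgets. The two suprema can be approached simultaneously, and $\gamma^*\ge2\sigma^*\ge2$.

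In the two constructions below, each new vertex is given a height, at most that of the root. Each new edge is at least as long as the difference in height of its ends, and each bunch has the height of its vertex. Hence the distance from a new vertex to any terminal of the gadget, and to $f(r)$, is at least its height. So in every setting Claim~\ref{clm:bunch} applies to every bunch.

The first construction creates no cycles. By itself it yields the known bound $8$ of~\cite{CXKR06}.

\begin{lemma}\label{lem:tree}
$\sigma^*\ge1+\sigma^*\gamma^*/\alpha$.
\end{lemma}

\begin{proof}
Take a $(\sigma,\gamma)$-hard gadget with $\sigma\ge1$, and an integer $N>\alpha$. Create a root $r$ of height $1$. For $1\le j<N$, join $r$ to a new vertex $z_j$ of height $j/N$ by an edge of length $1-j/N$. Attach a bunch at $r$ and at every $z_j$.

Consider a setting with load $\Lambda$. Claim~\ref{clm:bunch}(b) at $r$ gives $\sigma\Lambda/\alpha\le1$. So some $j$ satisfies $\sigma\Lambda/\alpha-1/N\le j/N<\sigma\Lambda/\alpha$. Put $z:=z_j$. If $f(z)=f(r)$, then $\Lambda_z=\Lambda$, contradicting Claim~\ref{clm:bunch}(b) at $z$. Hence $f(z)$ lies in the bunch at $z$, and $\dist_G(f(z),f(r))\ge\Lambda$. The terminal $x_z$ is at distance $1$ from $r$, and
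\[
\dist_M(x_z,f(r))\ge\gamma j/N+\Lambda\ge(1+\sigma\gamma/\alpha-\gamma/N)\Lambda.
\]
Now let $N\to\infty$ and $(\sigma,\gamma)\to(\sigma^*,\gamma^*)$.
\end{proof}

Lemma~\ref{lem:tree} and $\gamma^*\ge2\sigma^*$ give $2(\sigma^*)^2-\alpha\sigma^*+\alpha\le0$. We conclude that
\begin{equation}\label{eq:range}
\gamma^*\le\alpha-\alpha/\sigma^*\qquad\text{and}\qquad1.7<\sigma^*<2.4.
\end{equation}
The second construction uses the $2\times3$ grid. This graph is outerplanar, has no triangle, and has more edges than vertices.

\begin{lemma}\label{lem:grid}
Suppose that a $(\sigma,\gamma)$-hard gadget exists with $1.7<\sigma<2.4$, and put $y:=(3\sigma+2)/14$. Then
\[
\gamma^*\ge2+\frac{2\sigma}\alpha\cdot\min\Bigl\{\frac{13\sigma}6,\ 2+\gamma y\Bigr\}.
\]
\end{lemma}

\begin{proof}
Note that $\frac12<y<\frac23$. Fix $H>\alpha/(2\sigma)$, so that $H>1.7$. Create a root $r$ of height $H$ and six \emph{poles} of height $1$, one for each vertex of the grid. Join each pole to $r$ by an edge of length $H-1$. For each of the seven grid edges $ab$, add a path $a,u,v,b$ with edge lengths $1-y$, $\frac16$, $1-y$, where $u$ and $v$ are new vertices of height $y$. Attach a bunch at every new vertex except $r$. Since the grid is outerplanar, this is a planar gadget of height $H$.

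A \emph{piece} is a component of the gadget after deleting $r$ and the poles. There is one piece for each grid edge, attached to its two poles, and every other piece is attached to one pole. Distinct poles are at distance at least $g:=2(1-y)+\frac16$, because $2(H-1)>g$.

Consider a setting, and put $t_0:=f(r)$. Every terminal of the gadget is at distance at least $2H$ from $t_0$. A pole $p$ with $f(p)=t_0$ would have $\Lambda_p\ge2H>\alpha/\sigma$, contradicting Claim~\ref{clm:bunch}(b). Hence every vertex of the gadget except $r$ is assigned to a terminal of the gadget. As there are six poles and seven grid edges, some grid edge $ab$ has a piece $\Pi$ that contains $f(p)$ for no pole $p$. Let $a,u,v,b$ be its path.

For $z\in\{a,u,v,b\}$, the terminal $x_z$ is at distance $H$ from $r$, and
\[
\dist_M(x_z,t_0)=\dist_M(x_z,f(z))+\dist_M(f(z),t_0).
\]

\emph{Case 1: $\Lambda_z\ge\frac{13}6$ for some $z\in\{a,u,v,b\}$.} Then $\dist_M(x_z,t_0)\ge\frac{13}6\sigma+2H$.

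\emph{Case 2: $f(z)\in\Pi$ for some $z\in\{u,v\}$.} Every path in $M$ from $f(z)$ to $t_0$ passes through $f(a)$ or $f(b)$. These two terminals lie outside $\Pi$, so they are at distance at least $2$ from $f(z)$. Thus $\dist_M(x_z,t_0)\ge\gamma y+2+2H$.

We show that one of these cases occurs. Suppose not. Then $\dist_G(a,f(a))<\frac76<1+g$, so the piece of $f(a)$ is attached to $a$. Likewise the piece of $f(b)$ is attached to $b$. Neither piece is $\Pi$, and the grid has no triangle, so the two pieces have no pole in common. Therefore
\[
\dist_G(a,f(b))\ge1+g\qquad\text{and}\qquad\dist_G(f(a),f(b))\ge2+g.
\]
Since $f(u)\notin\Pi$, we have $f(u)\in\{f(a),f(b)\}$. A path from $u$ to $f(b)$ leaves $\Pi$ through $a$ or $b$, and in either case has length at least $(1-y)+\frac76$. So $f(u)=f(b)$ would give $\Lambda_u\ge\frac{13}6$. Hence $f(u)=f(a)$, and symmetrically $f(v)=f(b)$. It follows that $\Lambda_u,\Lambda_v\ge2$. Every path from $x_u$ to $x_v$ in $M$ passes through $f(a)$ and then $f(b)$, so
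\[
\dist_M(x_u,x_v)\ge4\sigma+2+g,\qquad\text{whereas}\qquad\dist_G(x_u,x_v)\le2y+\tfrac16.
\]
Validity now requires $4\sigma+4\le18.4y+1.2$. But $18.4y+1.2<3.95\sigma+3.83$, a contradiction.

Let $X$ be the minimum in the statement. We have shown that in every setting some $x_z$ satisfies $\dist_M(x_z,t_0)\ge2H+X$. Thus $\gamma^*\ge2+X/H$, and the lemma follows by letting $H\to\alpha/(2\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By~\eqref{eq:range} and continuity, the inequality of Lemma~\ref{lem:grid} holds for $\sigma=\sigma^*$ and $\gamma=\gamma^*$. We combine it with $\gamma\le\alpha-\alpha/\sigma$.

Suppose the minimum is $13\sigma/6$. Then the inequality of arithmetic and geometric means gives
\[
\alpha-2\ge\frac{13\sigma^2}{3\alpha}+\frac\alpha{2\sigma}+\frac\alpha{2\sigma}\ge3\Bigl(\frac{13\alpha}{12}\Bigr)^{1/3}.
\]
Cubing both sides yields $238.328\ge239.85$, which is false.

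Suppose instead that the minimum is $2+\gamma y$. Since $2\sigma y<\alpha$,
\[
2+\frac{4\sigma}\alpha\le\gamma\Bigl(1-\frac{2\sigma y}\alpha\Bigr)\le\alpha-\frac\alpha\sigma-2y(\sigma-1).
\]
Substitute $y=(3\sigma+2)/14$ and use $1/\sigma\ge1-\sigma/4$. This gives
\[
\Bigl(\frac\alpha4-\frac4\alpha+\frac17\Bigr)\sigma\ge\frac{3\sigma^2+12}7\ge\frac{12}7\sigma.
\]
Hence $\alpha/4-4/\alpha\ge\frac{11}7>1.57$. But $\alpha/4-4/\alpha<1.563$. Both cases are impossible, so some planar instance has no valid assignment.
\end{proof}

\small
\begin{thebibliography}{CCLMST24}

\bibitem[AF84]{AF84}
M.~Aigner and M.~Fromme.
A game of cops and robbers.
\emph{Discrete Applied Mathematics}, 8, 1984.

\bibitem[AGGNT19]{AGGNT19}
I.~Abraham, C.~Gavoille, A.~Gupta, O.~Neiman, and K.~Talwar.
Cops, robbers, and threatening skeletons: Padded decomposition for minor-free graphs.
\emph{SIAM Journal on Computing}, 48(3), 2019.

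\bibitem[And86]{And86}
T.~Andreae.
On a pursuit game played on graphs for which a minor is excluded.
\emph{Journal of Combinatorial Theory, Series B}, 41, 1986.

\bibitem[BG08]{BG08}
A.~Basu and A.~Gupta.
Steiner point removal in graph metrics.
Manuscript, 2008.

\bibitem[CCCZ26]{CCCZ26}
K.~Chandrasekaran, C.~Chekuri, Q.~Chen, and W.~Zhu.
Improved lower bound for Steiner point removal.
arXiv:2610.00177, 2026.

\bibitem[CCLMST23]{CCL23}
H.-C. Chang, J.~Conroy, H.~Le, L.~Milenkovi\'c, S.~Solomon, and C.~Than.
Resolving the Steiner point removal problem in planar graphs via shortcut partitions.
arXiv preprint, June 2023.

\bibitem[CCLMST24]{CCL24}
H.-C. Chang, J.~Conroy, H.~Le, L.~Milenkovi\'c, S.~Solomon, and C.~Than.
Shortcut partitions in minor-free graphs: Steiner point removal, distance oracles, tree covers, and more.
In \emph{SODA}, pages 5300--5331, 2024. arXiv:2308.00555.

\bibitem[CT24]{CT24}
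Y.~Chen and Z.~Tan.
An $\tilde\Omega(\sqrt{\log|T|})$ lower bound for Steiner point removal.
In \emph{SODA}, pages 694--698, 2024.

\bibitem[CXKR06]{CXKR06}
T.-H.~H. Chan, D.~Xia, G.~Konjevod, and A.~Richa.
A tight lower bound for the Steiner point removal problem on trees.
In \emph{APPROX/RANDOM}, pages 70--81, 2006.

\bibitem[Fil18]{Fil18}
A.~Filtser.
Steiner point removal with distortion $O(\log k)$.
In \emph{SODA}, pages 1361--1373, 2018.

\bibitem[Fil20]{Fil20}
A.~Filtser.
Scattering and sparse partitions, and their applications.
In \emph{ICALP}, pages 47:1--47:20, 2020.

\bibitem[FKT19]{FKT19}
A.~Filtser, R.~Krauthgamer, and O.~Trabelsi.
Relaxed Voronoi: A simple framework for terminal-clustering problems.
In \emph{SOSA}, pages 10:1--10:14, 2019.

\bibitem[Gup01]{Gup01}
A.~Gupta.
Steiner points in tree metrics don't (really) help.
In \emph{SODA}, pages 220--227, 2001.

\bibitem[HL22]{HL22}
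D.~E. Hershkowitz and J.~Li.
$O(1)$ Steiner point removal in series-parallel graphs.
In \emph{ESA}, pages 66:1--66:17, 2022.

\bibitem[HOQRS17]{HOQRS17}
J.~van den Heuvel, P.~Ossona de Mendez, D.~Quiroz, R.~Rabinovich, and S.~Siebertz.
On the generalised colouring numbers of graphs that exclude a fixed minor.
\emph{European Journal of Combinatorics}, 66, 2017.

\end{thebibliography}

\end{document}
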